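\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\PP}{\mathbf P}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\cExt}{\mathcal Ext}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill q.e.d.\par\medskip}

\title{Degrees and Genera of Smooth Projectively Normal Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Halphen--Castelnuovo problem for smooth projectively normal curves of degree $d$ in $\PP^n$, $n\ge4$. Riemann--Roch gives a lower bound $G_n(d)$ for the genus. In $\PP^4$ we show that this bound is attained in every degree, as Hartshorne expected, and that every genus from $G_4(d)$ to a constant times $d^{21/13}$ occurs. For $n\ge5$, every genus from $G_n(d)+o(d)$ to a constant times $d^{5/3}$ occurs, and for almost all $d$ the term $o(d)$ can be omitted. The exponent $5/3$ is sharp. In $\PP^4$ the gaps begin earlier: beyond the order $d^{31/19}$ almost every integer is a gap.
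\end{abstract}

\centerline{\Large\bf Contents}
\medskip

1. Introduction

2. The function $G_n(d)$; the domains $D^n_1$ and $D^n_2$; the Main Theorem

3. The proof of the Main Theorem

\qquad 3.1 Methods

\qquad 3.2 Two smoothing criteria

\qquad 3.3 Numerical lemmas

\qquad 3.4 Low genus: links inside determinantal curves

\qquad 3.5 Intermediate genus: links of stick figures

\qquad 3.6 High genus: curves on a threefold scroll

\qquad 3.7 The lacunary domain

\qquad 3.8 Conclusion

4. Comments and further developments

References

\section{Introduction}

The ground field $K$ is algebraically closed of characteristic zero. A curve in $\PP^n$ is {\it ACM} if its homogeneous coordinate ring is Cohen--Macaulay. ACM curves are connected, so the smooth ACM curves are exactly the smooth, irreducible, projectively normal curves.

The classical Halphen--Castelnuovo problem asks for the degrees and genera of the smooth non-degenerate curves of $\PP^n$. Gruson and Peskine [GP1], [GP2] solved it for $n=3$, and Rathmann [Ra] for $n=4,5$. For general $n$, the work of Ciliberto, Sernesi and P\u as\u arescu ([Ci], [CS], [P1]) gives a domain without gaps, which reaches genus about $d^2/2(n+\lfloor n/3\rfloor-1)$. In the introduction of [P1], P\u as\u arescu proposes the same problem for curves with a prescribed property, such as linear normality or projective normality. Linear normality is studied in [DP] and [P2]. Our subject is projective normality.

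\medskip
\noindent{\bf PN(n):} For which pairs $(d,g)$ is there a smooth non-degenerate ACM curve of degree $d$ and genus $g$ in $\PP^n$?
\medskip

For $n=3$ this is a question of combinatorics, because of the following result.

\begin{stm}{Theorem 1.1 (Gruson--Peskine [GP1])}
The $h$-vectors of smooth ACM space curves are the sequences $(1,2,\dots,s,h_s,h_{s+1},\dots)$ with finitely many non-zero terms and $s\ge h_s\ge h_{s+1}\ge\cdots$ which, after their first descent, decrease strictly until they vanish.
\end{stm}

From this description Iarrobino [I] announced a run of consecutive genera, of length of order $d^{8/5}$, starting at the least genus in degree $d$.

For $n\ge4$ there is no such description; see [Mi, \S3] for the related question on points in uniform position. The genera of arbitrary ACM curves, which may be reducible or non-reduced, are computed algorithmically in [CLM]. For smooth curves, even the least genus is a problem. Hartshorne proved the following.

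\begin{stm}{Theorem 1.2 (Hartshorne [Ha2, 3.1 and 3.4])}
A non-degenerate ACM curve in $\PP^4$ of degree $d$, with $\binom{t+2}3\le d<\binom{t+3}3$, has genus at least $(t-1)d+1-\binom{t+3}4$. For $d\le9$ the bound is attained by smooth curves.
\end{stm}

In [Ha2, Remark 3.2] he expects smooth curves to attain the bound in every degree, and leaves this open. The bound extends to every $n$; we denote it by $G_n(d)$ (see (2.1)).

\begin{stm}{Definition 1.3}
A pair of integers $(d,g)$ with $d\ge n$ and $g\ge G_n(d)$ is a {\bf gap} for PN(n) if $\PP^n$ contains no smooth non-degenerate ACM curve of degree $d$ and genus $g$.
\end{stm}

We prove the existence statement that Hartshorne expected. For every $n\ge5$ we find the exact order of magnitude of the boundary between the non-lacunary and the lacunary domains of PN(n), and the exact least genus in almost all degrees. For $n=4$ we place the exponent of this boundary between $21/13\approx1.615$ and $31/19\approx1.632$.

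\section{The function $G_n(d)$; the domains $D^n_1$ and $D^n_2$; the Main Theorem}

An ACM curve $C\subset\PP^n$ satisfies $jd+1-g\le h^0(\cO_C(j))\le\binom{j+n}n$. Its genus is therefore at least
\[
G_n(d):=\max_{j\ge1}\Big(jd+1-\binom{j+n}{n}\Big), \tag{2.1}
\]
a function of order $d^{n/(n-1)}$. Put
\[
\gamma_4=\tfrac{21}{13},\qquad \gamma_4'=\tfrac{31}{19},\qquad \gamma_n=\gamma_n'=\tfrac53\quad(n\ge5).
\]
For $d\ge n$ we define two domains, the first of which depends on a constant $\varepsilon_n>0$:
\[
D^n_1:\ G_n(d)\le g\le\varepsilon_nd^{\gamma_n},\qquad\qquad D^n_2:\ g\ge d^{\gamma_n'}. \tag{2.2}
\]
Given $\epsilon>0$, we call $(d,g)$ {\it $\epsilon$-exceptional} if both of the following hold:
\[
g-G_n(d)<\epsilon\,d^{1-1/(n-1)^2},\qquad \min_{t\in\NN}\Big|d-\binom t{n-1}\Big|<\epsilon\,d^{1-1/(n-1)}. \tag{2.3}
\]

\begin{stm}{MAIN THEOREM}
Let $n\ge4$, and let $\varepsilon_n$ be small enough.

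a) For $n=4$, the pair $(d,G_4(d))$ is not a gap for any $d\ge4$, and $D^4_1$ contains no gap.

b) For $n\ge5$ and every $\epsilon>0$, all but finitely many gaps in $D^n_1$ are $\epsilon$-exceptional. In particular, for a set of degrees $d$ of density one, every integer from $G_n(d)$ to $\varepsilon_nd^{5/3}$ is the genus of a smooth non-degenerate ACM curve of degree $d$.

c) The domain $D^n_2$ is lacunary. For $\Lambda\ge1$, the number of integers $g\ge\Lambda d^{\gamma'_n}$ which are genera of smooth non-degenerate ACM curves of degree $d$ is $O(d^{\gamma_n'}/\Lambda)$, with a constant depending only on $n$.
\end{stm}

Thus for $n\ge5$ the number of genera that occur in degree $d$ has exact order $d^{5/3}$, although Castelnuovo's bound has order $d^2$. The Main Theorem follows from four results.

\begin{stm}{Theorem A}
Let $n\ge4$ and $\Lambda,\epsilon>0$. All but finitely many gaps with $g\le\Lambda d^{n/(n-1)}$ are $\epsilon$-exceptional. For $n=4$ this range contains only finitely many gaps, and $(d,G_4(d))$ is never a gap.
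\end{stm}

\begin{stm}{Theorem B}
For $n\ge4$ there are $\Lambda,\varepsilon>0$ such that no gap satisfies
$\Lambda d^{n/(n-1)}\le g\le\varepsilon d^{(6n-3)/(4n-3)}$.
\end{stm}

\begin{stm}{Theorem C}
For $n\ge5$ there are $\Lambda,\varepsilon>0$ such that no gap satisfies
$\Lambda d^{3/2}\le g\le\varepsilon d^{5/3}$.
\end{stm}

\begin{stm}{Theorem D}
Let $n\ge4$ and $y\ge d^{8/5}$. The smooth non-degenerate ACM curves of degree $d$ in $\PP^n$ have $O(d^5/y^2)$ distinct genera $g\ge y$. If $n=4$ and $y\ge d^{31/19}$, this number is $O(d^{31/7}/y^{12/7})$.
\end{stm}

\section{The proof of the Main Theorem}

\subsection{Methods}

The curves of [GP2] and [P1] lie on a few fixed rational surfaces. A fixed smooth surface carries ACM curves of only boundedly many genera in each degree, so we need another source of curves. Each of ours is the residual of a flexible curve $D$ in a complete intersection. The ambient space is a projective bundle over $\PP^n$ in Theorem A, $\PP^n$ itself in Theorem B, and a threefold scroll in Theorem C.

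The projective bundle is what lets us reach the least genus. There the complete intersection is a determinantal curve, whose canonical module has many generators. So $D$ may be a disjoint union of many pieces while its residual is still ACM. The contributions of the pieces add up, and we are left with a problem of Waring type for pairs of binomial coefficients.

We write $[m]=1+z+\dots+z^{m-1}$. The {\it moments} of a Laurent polynomial $h$ are $(h(1),h'(1))$. A curve $C$ has Hilbert series $h_C(z)/(1-z)^2$, and $h_C$ has moments $(d,e)$, where
\[
e:=g+d-1 .
\]
An {\it order ideal} is a subset $\Omega\subset\NN^k$ closed under decreasing coordinates. If it is finite, we put $h_\Omega=\sum_{\alpha\in\Omega}z^{|\alpha|}$ and denote the moments of $h_\Omega$ by $(|\Omega|,\|\Omega\|)$. We write $H^i_*$ for the sum of the groups $H^i$ of all twists.

To prove Theorems A, B and C we consider sequences of pairs $(d,g)$ with $d\to\infty$, and show that they are eventually realized. Asymptotic notation refers to such a sequence, and $u\ll v$ means $u=o(v)$.

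\subsection{Two smoothing criteria}

The first criterion is the Bertini argument of Peskine and Szpiro [PS, \S4].

\begin{stm}{Lemma 3.2.1}
Let $D$ be a nodal curve, possibly disconnected or empty, on a smooth projective variety of dimension $N+1$. Let $\mathcal A_1,\dots,\mathcal A_N$ be line bundles with $\cI_D\otimes\mathcal A_i$ globally generated. Then general sections of these sheaves cut out a reduced curve $C\cup D$, where $C$ is smooth or empty and has no component in $D$.
\end{stm}

\begin{pf}
Off $D$ this is Bertini's theorem. The sections induce a map $\bigoplus\mathcal A_i^{-1}|_D\to\cI_D/\cI_D^2$ of bundles of rank $N$. It is general in a space of maps that generates the Hom bundle. So it is invertible at the nodes of $D$, and its determinant has simple zeros. Where it is invertible, the sections define $D$. At a simple zero, $N-1$ of the equations define a smooth surface. On this surface the last equation is $yw$, where $y$ defines $D$ and $w|_D$ is a local parameter. Hence $C=\{w=0\}$ is smooth there.
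\end{pf}

The second criterion uses Hartshorne's lifting of monomial ideals. From now on $c=n-1$.

\begin{stm}{Lemma 3.2.2}
Let $J\subset K[X_1,\dots,X_c]$ be a monomial ideal generated in degrees at most $\min(a_1,\dots,a_c)$. Let $\Delta$ be the set of $\alpha\in\prod[0,a_i)$ with $X^\alpha\in J$, and put $A=\sum(a_i-1)$. If $\Delta\neq\emptyset$, there is a smooth ACM curve $C\subset\PP^n$ with $h_C=\sum_{\alpha\in\Delta}z^{A-|\alpha|}$.
\end{stm}

\begin{pf}
Choose general linear forms $\ell_{ij}$, for $1\le i\le c$ and $0\le j<a_i$, and put $F_i=\prod_j\ell_{ij}$. The complete intersection of the $F_i$ is the union of the lines
\[
L_\alpha=\{\ell_{1\alpha_1}=\dots=\ell_{c\alpha_c}=0\},\qquad \alpha\in\textstyle\prod[0,a_i).
\]
Two of these meet only if their indices differ in a single coordinate, and no three are concurrent. Let $C_0$ be the union of the lines with $\alpha\in\Delta$, and $D$ the union of the others. The indices of $D$ form an order ideal $\Omega$, so $D$ is ACM with $h_D=h_\Omega$ ([Ha1], [MN]). By [PS], any curve linked to $D$ by a complete intersection of type $(a_1,\dots,a_c)$ is ACM, and its $h$-polynomial is $\prod[a_i]-z^Ah_\Omega(1/z)$. This is the polynomial in the statement.

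Let $p=L_\alpha\cap L_\beta$ be a node of $C_0$, with $\alpha_k<\beta_k$. Choose a generator $X^\gamma$ of $J$ dividing $X^\alpha$. The form $\prod_i\prod_{j<\gamma_i}\ell_{ij}$ vanishes on $D$ but not at $p$. So general forms $F'_i\in(I_D)_{a_i}$ vanish at no node of $C_0$.

Consider the family $\{F_i+\tau F'_i=0\}_i$ near $\tau=0$. Let $\mathcal C$ be the closure of the complement of the constant family $D$. It is flat, and its general fibre is linked to $D$. Its special fibre contains $C_0$ and has the same Hilbert polynomial, so it is $C_0$. At the node $p$ above, the $dF_i$ with $i\ne k$ are independent, while $dF_k=0$ and $F_k'(p)\ne0$. Hence the surface $\mathcal C$ is smooth at $(p,0)$. It is thus smooth along $C_0$, and its general fibre is smooth.
\end{pf}

\subsection{Numerical lemmas}

For a pair $(d,g)$, or a curve with these invariants, and for $t\ge1$, put
\[
\delta_t=\binom{t+n-2}{n-1}-d,\qquad \eta_t=\binom{t+n-2}{n}-\big((t-2)d+1-g\big). \tag{3.3.1}
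\]
Then $\eta_{t+1}-\eta_t=\delta_t$. Hence, for $d\ge n$,
\[
g-G_n(d)=\min_t\eta_t=\eta_{t_0},\qquad t_0:=\min\{t:\delta_t\ge0\}. \tag{3.3.2}
\]
The {\it full pair} and the {\it flat pair} of {\it weight} $k\ge1$ are, respectively,
\[
\left(\binom{k+n-2}{n-1},\binom{k+n-2}{n}\right)\qquad\text{and}\qquad\left(\binom{k+n-3}{n-2},0\right).
\]
Let $w(\delta,\eta)$ be the least total weight of a collection of such pairs with sum $(\delta,\eta)$, or $\infty$ if there is none. The function $w$ is subadditive. Put $\theta=(n-1)/n$ and $\kappa=(n!)^\theta/(n-1)!$.

\begin{stm}{Lemma 3.3.1}
a) $w(\delta,0)\le(1+o(1))\,((n-2)!\,\delta)^{1/(n-2)}$ as $\delta\to\infty$.

b) For every integer $\eta\ge0$ and real $\lambda\in[1,2^{1/n}]$ there is an integer $\delta=\lambda\kappa\eta^\theta+O(\eta^{\theta^2})$ with $w(\delta,\eta)=O(\eta^{1/n})$.
\end{stm}

\begin{pf}
Fix $p\ge2$, and write an integer $x$ greedily as a sum of numbers $\binom{k_i}p$. Then $k_1=(p!\,x)^{1/p}+O(1)$, and the first remainder is $O(x^{1-1/p})$. By induction $\sum k_i=O(x^{1/p})$, and so $\sum_{i\ge2}k_i=O(x^{(p-1)/p^2})$. With $p=n-2$ this proves a).

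With $p=n$ we get full pairs of total weight $O(\eta^{1/n})$ and sum $(\kappa\eta^\theta+O(\eta^{\theta^2}),\eta)$. Apply this to $\eta'$ and to $\eta-\eta'$. As $\eta'$ runs from $0$ to $\lfloor\eta/2\rfloor$, the number $\eta'^\theta+(\eta-\eta')^\theta$ moves by bounded steps from $\eta^\theta$ to $2^{1/n}\eta^\theta+O(1)$. This proves b).
\end{pf}

The next proof changes an $O$-sequence one unit at a time, as is done in [CLM].

\begin{stm}{Lemma 3.3.2}
For $k\ge2$ there are positive constants $\bar p_k,\bar q_k,\epsilon_k$ with the following property. For large $\tau$, every pair of integers $(p,q)$ with
\[
|p-\bar p_k\tau^k|\le\epsilon_k\tau^k,\qquad|q-\bar q_k\tau^{k+1}|\le\epsilon_k\tau^{k+1}
\]
equals $(|\Omega|,\|\Omega\|)$ for an order ideal $\Omega\subset\{\alpha\in\NN^k:|\alpha|<\tau\}$.
\end{stm}

\begin{pf}
Put $l=\lfloor\tau/2\rfloor$ and $W=\binom{l+k-2}{k-1}\ge l$. Let $W\ge\nu_0\ge\dots\ge\nu_{l-1}\ge0$. By Macaulay's theorem, some order ideal consists of all elements of degree less than $l$ and of $\nu_i$ elements of degree $l+i$.

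Fix $p'=\sum\nu_i\in[0.10\,Wl,\,0.11\,Wl]$ and put $q'=\sum i\nu_i$. Start from the sequence $(W,\dots,W,*,0,\dots,0)$, for which $q'\le p'^2/2W<0.007\,Wl^2$. As long as $\nu_i\ge\nu_{i+1}+2$ for some $i\le l-2$, move one unit from $\nu_i$ to $\nu_{i+1}$. This keeps the sequence non-increasing and adds $1$ to $q'$. At the end $\nu_i\ge\nu_0-i$ for all $i$, so $\nu_0\le p'/l+l/2\le0.61\,W$. Then $q'\ge p'^2/2\nu_0-p'/2>0.008\,Wl^2$.

So $(p',q')$ takes all integer values in $[0.10,0.11]Wl\times[0.007,0.008]Wl^2$. The moments of the order ideal are $(p',lp'+q')$ plus those of the simplex $\{|\alpha|<l\}$. After division by $(\tau^k,\tau^{k+1})$, the resulting parallelogram converges to a fixed non-degenerate one.
\end{pf}

Finally, let $h_0$ have moments $(s,f)$, and let the polynomial $k$ have moments $(p,q)$. Then $h=h_0\cdot[m]-z^{m+A}k(1/z)$ has $h(1)=sm-p$ and $h'(1)=fm+s\binom m2-(m+A)p+q$. So its moments $(d,e)$ satisfy
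\[
d=sm-p,\qquad e=\frac{d^2-p^2}{2s}+\Big(\frac fs-\frac12\Big)(d+p)-Ap+q. \tag{3.3.3}
\]

\subsection{Low genus: links inside determinantal curves}

A {\it datum} of {\it weight} $t$ is a surjection $F\to L$. Here $F$ is a sum of line bundles of positive degree on $\PP^n$ with $c_1(F)=t$, and $L$ is a line bundle on a nodal curve $D$, possibly disconnected or empty. We require:

(D1) the kernel of $F\to L$ is globally generated;

(D2) the map $H^0_*(S^{n-2}F)\to H^0_*(L^{n-2})$ is onto.

\begin{stm}{Proposition 3.4.1}
Let $F\to L$ be a datum of weight $t$, with $F$ of rank $\rho$. Let $\varphi:\cO^{\rho+n-2}\to F$ be given by general sections of the kernel. The maximal minors of $\varphi$ define a reduced curve $Z=C\cup D$, where $C$ is empty or a smooth ACM curve, and
\[
(\delta_t,\eta_t)(C)=(\delta_t,\eta_t)(Z)+\big(\deg D,\,-\chi(L^{n-2}(1-n))\big). \tag{3.4.1}
\]
\end{stm}

\begin{pf}
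The surjection embeds $D$ in $W=\PP(F)$, which has dimension $n+\rho-1$. By (D1), the sheaf $\cI_{D/W}\otimes\cO_W(1)$ is globally generated. By Lemma 3.2.1, the columns of $\varphi$ cut out a reduced curve $\PP(\operatorname{coker}\varphi)=C\cup D$, with $C$ smooth.

At a point of $\PP^n\setminus D$, corank at least two is a condition of codimension $2n$ on $\varphi$. At a point of $D$ it has codimension $n$. So $\varphi$ has corank at most one everywhere, and $C\cup D$ projects isomorphically onto $Z$. The Eagon--Northcott complex shows that $Z$ is ACM.

Adjunction on $W$ gives $\omega_Z=(\operatorname{coker}\varphi)^{n-2}(t-n-1)$. Hence there is an exact sequence
\[
0\to\omega_C\to\omega_Z\to L^{n-2}(t-n-1)\to0.
\]
By (D2), the map $H^1_*(\omega_C)\to H^1_*(\omega_Z)$ is injective. Dually, $H^0_*(\cO_Z)\to H^0_*(\cO_C)$ is onto, so $C$ is ACM. Twisting the sequence by $2-t$ gives $\chi(\cO_C(t-2))=\chi(\cO_Z(t-2))+\chi(L^{n-2}(1-n))$, which proves (3.4.1).
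\end{pf}

We recall the following from [E, Theorem A2.10]. Suppose that the maximal minors of a $k\times(k+j-1)$ matrix of linear forms have codimension $j$. Then the symmetric powers $S^i$ of its graded cokernel are Cohen--Macaulay for $1\le i\le j$, and $S^j$ has a linear resolution of length $j$. This gives two data with $F=\cO(1)^k$.

{\it The full block.} Here $L$ is the cokernel of a general $k\times(k+n-2)$ linear matrix on $\PP^n$. Its support $D$ is a smooth curve, whose ideal has a linear resolution starting in degree $k$. Thus $h_D=\sum_{i<k}\binom{i+n-2}{n-2}z^i$ and $(\delta_k,\eta_k)(D)=(0,0)$. Since $L^{n-2}(1-n)=\omega_D(2-k)$, the last term of (3.4.1) is the full pair of weight $k$.

{\it The flat block.} Here $L$ is the cokernel of a general $k\times(k+n-3)$ linear matrix on a hyperplane $\{x_0=0\}$. The kernel of $F\to L$ is generated by the columns and by $x_0$ times the basis vectors. The sheaf $L^{n-2}(1-n)$ is resolved on $\PP^{n-1}$ by sums of $\cO(-1),\dots,\cO(1-n)$, so it has no cohomology. The last term of (3.4.1) is the flat pair of weight $k$.

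In both cases (D2) holds, because $S^{n-2}$ of the graded cokernel has depth two.

The direct sum of data with disjoint supports is a datum, as $S^{n-2}(F\oplus F')$ contains $S^{n-2}F\oplus S^{n-2}F'$. Supports can be made disjoint by general projectivities. We may also add summands $\cO(1)$ that map to zero. For $F=\cO(1)^t$ we have $(\delta_t,\eta_t)(Z)=(0,0)$. This proves:

\begin{stm}{Corollary 3.4.2}
If $d>0$ and $w(\delta_t,\eta_t)\le t$ for some $t$, there is a smooth ACM curve of degree $d$ and genus $g$ in $\PP^n$.
\end{stm}

This does not reach the least genus when $d$ is slightly larger than a number $\binom{t+n-2}{n-1}$. In $\PP^4$ we get there by allowing rows of quadrics. For fixed $t$, put
\[
r_m=\binom{t+2}2-\binom{t-m+2}2,\qquad\text{so that}\quad r_0=0,\quad r_{m+1}-r_m=t-m+1 .
\]

\begin{stm}{Proposition 3.4.3}
Let $n=4$, $m\ge1$, $k,l\ge0$ and $w=w(\delta',\eta')$. Suppose that
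\[
k+w\le t+1,\qquad 2m+2l+w\le t,\qquad\text{and}\quad l=0\ \text{ or }\ 2l<k .
\]
Put $r=r_m-k$. If $d>0$ and $(\delta_t,\eta_t)=(\delta'+l-r,\ \eta'+r)$, there is a smooth ACM curve of degree $d$ and genus $g$ in $\PP^4$.
\end{stm}

\begin{pf}
Take a flat block $\cO(1)^m\to L_0$, with support $D_0$. It defines a non-degenerate morphism $y=(y_i):D_0\to\PP^{m-1}$ with $y^*\cO(1)=L_0(-1)$. Attach to $D_0$ a set of $k-2l$ general lines, each through a general point of $D_0$. Then attach $l$ general twisted cubics, each meeting the first line in two points. The result is a nodal curve $D$. Extend $y$ to $D$ so that it is constant on each new component, and put $L=(y^*\cO(1))(2)$. This is a quotient of $\cO(2)^m$.

Let $\cT=\ker(L(-1)\to L_0)$. It contains the sum of the line bundles of degree one on the cubics, and the quotient is the sum of the structure sheaves of the lines. This sequence is exact on $H^0_*$. Hence $H^0_*(\cT)$ has $k$ generators, all of degree zero, and linear relations.

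The $2m+1$ generators of $\ker(\cO(1)^m\to L_0)$ are linearly independent, and they map to $H^0(\cT)$. On a line through $p\in D_0$, a non-zero section $(s_i)$ of $\cO(1)^m$ has image $\sum y_i(p)s_i$. This is non-zero when $p$ and the line are general. So the images of the generators span a space of dimension at least $\min(2m+1,k-2l)$. By hypothesis its codimension in $H^0(\cT)$ is at most $t-w-2m$.

Put $F=\cO(2)^m\oplus\cO(1)^{t-w-2m}$, and map the linear summands to $L$ by sections of $\cT$ that span a complement. The sheaf $\ker(F(-1)\to L_0)$ is a quotient of $\cO^{t-w+1}$, and $\cO^{t-w+1}\to\cT$ is onto on global sections. The kernel of this last map, twisted by $\cO(1)$, is globally generated and surjects onto $\ker(F\to L)$. This proves (D1).

For (D2), use the sequence $0\to\cT(1)\otimes L\to L^2\to L_0^2(2)\to0$. The module $H^0_*(S^2F)$ maps onto $H^0_*(L_0^2(2))$. A general combination of the $y_i$ has no zero on the support of $\cT$. Its products with $H^0(\cT)$ generate $H^0_*(\cT\otimes L)$, and they come from $S^2F$. So (D2) holds.

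Now add blocks of total weight $w$ whose pairs have sum $(\delta',\eta')$. The bundle becomes $\cO(2)^m\oplus\cO(1)^{t-2m}$. In the Eagon--Northcott complex, the ideal of $Z$ has $\binom{t-m+2}2$ generators, all of degree $t$. The highest shift is $t+4$, with multiplicity $\binom{m+1}2$. So
\[
h_Z=\sum_{i<t}\tbinom{i+2}2z^i+r_mz^t+\tbinom{m+1}2z^{t+1},\qquad
(\delta_t,\eta_t)(Z)=r_m(-1,1)+\tbinom{m+1}2(-1,2).
\]
In the last term of (3.4.1), the curve $D_0$ contributes $\binom{m+1}2(1,-2)$, each line $(1,-1)$, and each cubic $(3,-2)$. The sum is the required pair.
\end{pf}

\begin{pf}[Proof of Theorem A]
{\it Step 1: the least genus in $\PP^4$.} Write $d=\binom{t+2}3+r$, with $t\ge2$ and $0\le r<\binom{t+2}2$. The equality $g=G_4(d)$ means $\eta_{t+1}=0$, that is, $(\delta_t,\eta_t)=(-r,r)$.

If $r\le r_{\lfloor t/2\rfloor}$, choose $m$ with $1\le m\le t/2$ and $r_{m-1}\le r\le r_m$. Proposition 3.4.3 applies with $k=r_m-r\le t+1$ and $l=w=0$.

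Otherwise $\delta_{t+1}=\binom{t+2}2-r<\binom{\lceil t/2\rceil+2}2$. So $\delta_{t+1}=\binom{i+1}2+j$ with $0\le j\le i\le\lceil t/2\rceil$. Then $w(\delta_{t+1},0)\le i+j\le t+1$, and Corollary 3.4.2 applies.

In both cases $\eta_{t+1}=0$ forces $H^0(\cI_C(t-1))=0$, so $C$ is non-degenerate.

\smallskip
For the remaining steps take a sequence with $d\to\infty$ and $G_n(d)\le g\le\Lambda d^{n/(n-1)}$. Eventually $g<G_{n-1}(d)$, so non-degeneracy is automatic. Put
\[
x=g-G_n(d),\qquad T=((n-1)!\,d)^{1/(n-1)},\qquad Q=T^{n-2}/(n-2)! .
\]
Then $t_0\sim T$, and $\delta_{t+1}-\delta_t\sim Q$ for $t\sim T$. Passing to a subsequence, we may assume that
\[
\kappa x^\theta/Q\to\xi\in[0,\infty],\qquad \delta_{t_0}/Q\to\alpha\in[0,1].
\]
If $\xi=0$ and $\alpha\in\{0,1\}$, the pairs are eventually $\epsilon$-exceptional. It suffices to realize the pairs eventually in all other cases, and in this case too when $n=4$.

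\smallskip
{\it Step 2: $\xi<\infty$, and either $\xi>0$ or $0<\alpha<1$.} Choose $\lambda\in[1,2^{1/n}]$ and an integer $i\ge0$ such that $\beta:=\alpha+i-\lambda\xi$ lies in $(0,1)$. For $t=t_0+i$ we have $\delta_t=(\alpha+i+o(1))Q$ and $\eta_t=x+O(Q)$. By Lemma 3.3.1 b), there is $\delta'=(\lambda\xi+o(1))Q$ with $w(\delta',\eta_t)=o(T)$. By part a), $w(\delta_t-\delta',0)\le(\beta^{1/(n-2)}+o(1))T$. So $w(\delta_t,\eta_t)\le t$ eventually.

\smallskip
{\it Step 3: $\xi=\infty$.} We first remove one large block. For $u\ge1$, let $(\delta^u_t,\eta^u_t)$ be $(\delta_t,\eta_t)$ minus the full pair of weight $t-u$; nothing is subtracted if $t\le u$. Again $\eta^u_{t+1}-\eta^u_t=\delta^u_t$. The differences $\delta^u_{t+1}-\delta^u_t$ are positive, of order $\min(u,t)\,t^{n-3}$. So $x_u:=\min_t\eta^u_t$ is attained at the first $t=t_u\ge t_0$ with $\delta^u_t\ge0$. Note that $x_{t_0}=x$.

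We have $\eta^u_t=g-(t-2)d+O(ut^{n-1})$. Taking for $t$ a large fixed multiple of $T$, we see that $x_{u_0}<0$ for $u_0=\lfloor\epsilon_0T\rfloor$, where $\epsilon_0>0$ is small in terms of $\Lambda$. For $u\ge u_0$ we have $t_u=O(T)$, and therefore
\[
x_{u+1}-x_u\le\eta^{u+1}_{t_u}-\eta^u_{t_u}=O(T^{n-1}).
\]
Let $u>u_0$ be the least integer with $x_u\ge\min(x,T^{n-1})$. Then $x_u=O(T^{n-1})$ and $Q\ll x_u^\theta$.

Fix $\lambda_0\in(1,2^{1/n})$, and let $t$ be the first integer with $\delta^u_t\ge\lambda_0\kappa x_u^\theta$. Then $t-t_u=O(x_u^\theta/Q)=o(T)$, and
\[
\delta^u_t\sim\lambda_0\kappa x_u^\theta,\qquad\eta^u_t=x_u+O(x_u^{2\theta}/Q)\sim x_u .
\]
The last relation holds because $(n-1)(2\theta-1)<n-2$. Apply Lemma 3.3.1 b) with a suitable $\lambda=\lambda_0+o(1)$. It gives $\delta'$ with $w(\delta',\eta^u_t)=o(T)$ and $0\le\delta^u_t-\delta'=O(T^{(n-1)\theta^2})$. This difference is $o(Q)$, since $(n-1)^3<n^2(n-2)$. Hence $w(\delta^u_t,\eta^u_t)=o(T)$, and
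\[
w(\delta_t,\eta_t)\le\max(t-u,0)+o(T)\le t .
\]

{\it Step 4: $n=4$, $\xi=0$ and $\alpha\in\{0,1\}$.} Put $t=t_0-\alpha$. Then $\delta_t=o(t^2)$ and $0\le\eta_t=o(t^{8/3})$, and $\zeta:=\delta_t+\eta_t=\eta_{t+1}\ge0$. Let $m\le t/100$ be the largest integer with $r_m\le\eta_t$, and put $j=\eta_t-r_m$. By Lemma 3.3.1 b), there is $b=O(j^{3/4})=o(t^2)$ with $w(b,j)=o(t)$.

Suppose that $\delta_t+r_m\ge b$. Since $r_m\le m(t+1)$, part a) of the lemma gives $w(\delta_t+r_m,j)\le t/2$. We apply Proposition 3.4.3 with $k=l=0$, or Corollary 3.4.2 if $m=0$.

Suppose instead that $\delta_t+r_m<b$. Then $m=o(t)$, so $j\le t-m$ by the maximality of $m$. Also $\zeta<b+j=O(j)$. We apply Proposition 3.4.3 with $m+1$ in place of $m$, with $k=t-m+1-j$ and with $\eta'=0$. It remains to split $\zeta=\delta'+l$. If $j$ exceeds a suitable absolute constant, then $w(\zeta,0)=O(\sqrt j)$ is at most $j$, and we take $\delta'=\zeta$, $l=0$. Otherwise $\zeta$ is bounded and $k\sim t$, and we take $\delta'=0$, $l=\zeta$.
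\end{pf}

\subsection{Intermediate genus: links of stick figures}

Given $(d,e)$, put $m_0=2e/d$ and $s_0=d/m_0$. For every $s>0$,
\[
e=\frac{d^2}{2s}+\frac ds\,f^*,\qquad\text{where}\quad f^*:=\frac{m_0}2(s-s_0). \tag{3.5.1}
\]
This should be compared with (3.3.3). In geometric terms, we first choose the degree $s$ of a surface, then its sectional genus, and finally the curve on it.

\medskip
\begin{pf}[Proof of Theorem B]
Let $a\le b$ and $a\le m$, and put $\tau=\lfloor a/2c\rfloor$. Let $\Omega_1\subset\NN^{c-1}$ and $\Omega_2\subset\NN^c$ be order ideals whose elements have degree less than $\tau$. With $\mathbf e_i$ the unit vectors, put
\[
\Omega=[0,\tau)^{c-1}\cup(\tau\mathbf e_1+\Omega_1).
\]
The disjoint union $(\Omega\times\NN)\cup(\tau\mathbf e_2+\Omega_2)$ is an order ideal. The complementary monomial ideal is generated in degrees at most $2c\tau\le a$. Lemma 3.2.2, for the degrees $(a,\dots,a,b,m)$, gives a smooth ACM curve with
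\[
h_C=h_0\cdot[m]-z^{m+A_2}h_{\Omega_2}(1/z),\qquad h_0=[a]^{c-2}[b]-z^{b+A_1}h_\Omega(1/z). \tag{3.5.2}
\]
Here $A_1=(c-2)(a-1)-1$ and $A_2=b+A_1-1-\tau$. For large $a$ the coefficient of $z$ in $h_C$ is $c$, so $C$ is non-degenerate.

It suffices to realize, eventually, any sequence with $d^{1+1/c}\ll e\ll d^{(6c+3)/(4c+1)}$. These conditions say that $s_0^{1/(c-1)}\ll m_0$ and $m_0/s_0\ll s_0^{3/(2c-1)}$, and they imply $s_0\to\infty$. As $c\ge3$, we can choose real numbers $b_0$ with
\[
\max\big(s_0^{1/(c-1)},\,m_0/s_0\big)\ll b_0\ll\min\big(m_0,\,s_0^{3/(2c-1)}\big).
\]
By (3.5.1) there are integers $s\sim s_0$ with $f^*\sim sb_0$. We consider the integers $a$ for which $v:=a^{c-2}$ satisfies $b_0\le s/v\le4b_0$. For all of them,
\[
a\ll b_0\ll a^{3/2},\qquad s\ll a^c\ll d,\qquad m_0\ll sb_0\ll a^{c+1}. \tag{3.5.3}
\]

For each such $a$, choose $b$ so that $p_1:=vb-s=(1+\bar p_{c-1})\tau^{c-1}+O(v)$. Then $b\sim s/v$. We take $|\Omega_1|=p_1-\tau^{c-1}$, so that $h_0(1)=s$. By (3.3.3),
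\[
f:=h_0'(1)=\frac{s^2-p_1^2}{2v}+\frac{A_1}2(s-p_1)+\|\Omega\| .
\]
Let $f_a$ be the value of this expression for $\|\Omega_1\|=\bar q_{c-1}\tau^c$. By Lemma 3.3.2, $f$ can be any integer within $\epsilon_{c-1}\tau^c$ of $f_a$.

We have $f_a=s^2/2v+O(sa)$. So $f_a$ runs from $(\frac12+o(1))sb_0$ to $(2+o(1))sb_0$ as $a$ varies. When $a$ increases by one, $p_1$ changes by $O(v)$. The term $s^2/2v$ changes by $O(sb_0/a)$, and the other terms change by $O(s)$. By (3.5.3), both changes are $o(a^c)$. So we can fix $a$ with $f_a=f^*+o(a^c)$.

Next choose $m$ so that $p:=sm-d=\bar p_c\tau^c+O(s)$. Then $m\sim m_0$. We take $|\Omega_2|=p$, so that $C$ has degree $d$. Put $f=f_a$ and $q=\bar q_c\tau^c$ in (3.3.3). The resulting value is
\[
\frac{d^2}{2s}+\frac ds\,f_a+O(d+b_0a^c)=e+o(ma^c).
\]
A unit change of $f$ changes this value by $m$. So an admissible integer $f$ brings it within $m$ of $e$. By Lemma 3.3.2, $q=\|\Omega_2\|$ can be any integer within $\epsilon_c\tau^{c+1}$ of $\bar q_c\tau^{c+1}$. Using this central value of $q$ in place of $\bar q_c\tau^c$ alters the displayed value by $O(a^{c+1})=o(ma^c)$, so we may make the choice of $f$ with $q=\bar q_c\tau^{c+1}$. Since $m\ll a^{c+1}$, an admissible $q$ then gives exactly $e$.
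\end{pf}

\subsection{High genus: curves on a threefold scroll}

Let $n\ge5$ and $\nu=n-2$. Let $X\subset\PP^n$ be the smooth rational normal scroll of type $(1,1,\nu-2)$, with hyperplane class $H$ and fibre class $\Phi$. It is ACM, with $h$-polynomial $h_X=1+(\nu-1)z$. The systems $|\Phi|$ and $|H-\Phi|$ have no base points. Moreover
\[
H^1(jH+l\Phi)=0\ \ \text{for } l\ge-1,\qquad\chi(jH+l\Phi)=\chi(jH)+l\,\frac{(j+1)(j+2)}2 . \tag{3.6.1}
\]

\begin{stm}{Proposition 3.6.1}
Let $\Omega\subset\NN^2$ be a non-empty finite order ideal. Mark $U$ of its maximal elements, of degrees $v_1-2,\dots,v_U-2$. Let $m\ge b>\max(2,\deg h_\Omega)$. Then $X$ contains a smooth non-degenerate ACM curve $C$ such that $h_C$ has the same moments as $h_0\cdot[m]-z^{m+b-1}k(1/z)$, where
\[
h_0=h_X\cdot[b]-Uz^b,\qquad k=(\nu-1+z)h_\Omega-\sum_{i=1}^U[v_i].
\]
\end{stm}

\begin{pf}
Let $(x_i,y_i)$, $0\le i\le r$, be the minimal elements outside $\Omega$, with $0=x_0<\dots<x_r$ and $y_0>\dots>y_r=0$. The maximal elements of $\Omega$ are $(x_i-1,y_{i-1}-1)$, for $1\le i\le r$. Put $\sigma_i=1$ if this element is marked and $\sigma_i=0$ otherwise. Put $u_i=x_i+y_i$ and $w_i=x_i+y_{i-1}$. Choose general divisors
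\[
A_i\in|(x_i-x_{i-1})H-\sigma_i\Phi|,\qquad B_i\in|(y_{i-1}-y_i)H-\sigma_i\Phi| .
\]
The products $A_1\cdots A_iB_{i+1}\cdots B_r$ define the nodal curve $D=\bigcup_{i\le j}A_i\cap B_j$. They are the maximal minors of a bidiagonal matrix, so there is an exact sequence
\[
0\to\bigoplus_{i=1}^r\cO(-w_iH+(U+\sigma_i)\Phi)\to\bigoplus_{i=0}^r\cO(-u_iH+U\Phi)\to\cI_D\to0.
\]
Since $u_i\le b$, the sheaves $\cI_D(bH-U\Phi)$ and $\cI_D(mH)$ are globally generated. By Lemma 3.2.1, general sections link $D$ to a smooth curve $C$. They lift to the middle term by (3.6.1). The mapping cone [PS, \S2] gives
\begin{align*}
0\to\bigoplus_{i=0}^r\cO((u_i-b-m)H)\to{}&\bigoplus_{i=1}^r\cO((w_i-b-m)H-\sigma_i\Phi)\\
&\oplus\cO(-bH+U\Phi)\oplus\cO(-mH)\to\cI_{C/X}\to0.
\end{align*}
The middle term has $H^1_*=0$, and the left term has $H^1_*=H^2_*=0$. So $H^1_*(\cI_{C/X})=0$ and $H^0(\cI_{C/X}(1))=0$. Thus $C$ is ACM and non-degenerate.

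We have $1-\sum z^{u_i}+\sum z^{w_i}=(1-z)^2h_\Omega$. With (3.6.1), the resolution shows that $h_C$ has the moments of
\[
h_X\cdot\big([b][m]-z^{b+m-2}h_\Omega(1/z)\big)-\sum_{i=1}^U\frac{z^b-z^{b+m-v_i}}{1-z}.
\]
This is the polynomial in the statement.
\end{pf}

\begin{pf}[Proof of Theorem C]
Take a sequence with $d^{3/2}\ll e\ll d^{5/3}$, that is, $s_0\ll m_0\ll s_0^2$. Fix $\phi$ with $1-(6\nu)^{-2}<2\nu\phi<1$. By (3.5.1) there are integers $s\sim s_0$ with $f^*\sim\phi s^2$. Note that $s^2\ll d\ll s^3$.

Put $\tau=\lfloor s/6\nu\rfloor$. Let $U$ run over the integers with $2\nu^2\le U<\tau$ and $U\equiv-s\pmod\nu$, and put $b=(s+U)/\nu\ge6\tau$. Then $h_0$ has moments $(s,f_U)$, with
\[
f_U=\frac{s^2-U^2}{2\nu}+O(s).
\]
Let $\Omega_0$ be the order ideal generated by the points $(i,\,5\tau-i+\lfloor i/\tau\rfloor)$, where $0<i<3\tau$ and $\tau\nmid i$. We take $\Omega=\Omega_0\cup((3\tau,0)+\Omega_1)$, with $\Omega_1$ given by Lemma 3.3.2 for $k=2$. The pairs $(|\Omega|,\|\Omega\|)$ fill a rectangle, independent of $U$, with sides of order $s^2$ and $s^3$.

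Put $v=5\tau+2$. The set $\Omega$ has $\tau-1$ maximal elements in each of the degrees $v-2$, $v-1$ and $v$. Mark $U-i-j$, $i$ and $j$ of them respectively, where $0\le i,j<\nu^2$. The moments of $k$ are
\[
(p,q)=\big(\nu|\Omega|,\ |\Omega|+\nu\|\Omega\|\big)-U\Big(v,\binom v2\Big)-i\,(1,v)-j\,(2,2v+1).
\]
The lattice of the pairs $(\nu x,x+\nu y)$ contains $\nu^2\ZZ^2$, and $(1,v)$, $(2,2v+1)$ form a basis of $\ZZ^2$. So $(p,q)$ takes all integer values in a rectangle with sides of order $s^2$ and $s^3$. Its centre is $(p_U,q_U)=(p_0,q_0)-U(v,\binom v2)$, where $p_0=O(s^2)$ and $q_0=O(s^3)$ do not depend on $U$.

Choose $m$ with $p:=sm-d=p_U+O(s)$. Then $m\sim m_0$, so $m\ge b$ eventually. Let $e_U$ be the value of (3.3.3) for $f=f_U$, $A=b-1$ and $q=q_U$. In degree $d$ we obtain every value of $h_C'(1)$ within a fixed positive multiple of $s^3$ of $e_U$. Now
\[
e_U=\frac{d^2}{2s}+\frac ds\,f_U+o(ds).
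\]
By the choice of $\phi$, the number $e$ lies between the first and the last $e_U$. When $U$ increases by $\nu$, the numbers $p$ and $f_U$ change by $O(s)$, $A$ changes by $1$, and $q_U$ changes by $O(s^2)$. So $e_U$ changes by $O(d)=o(s^3)$. Hence $e$ is obtained.
\end{pf}

\subsection{The lacunary domain}

We use the following theorem of Bigatti, Geramita and Migliore ([BGM]; see [Mi, Theorem 6.2]). Let $\Gamma$ be a finite set in uniform position, whose $h$-vector satisfies $h_i=h_{i+1}=s$ with $0<s\le i$. Then the forms of degree at most $i$ in $I_\Gamma$ generate the saturated ideal of an integral curve of degree $s$ containing $\Gamma$.

Formula (3.7.1) below has the shape of the upper bounds of [CCD]. For ACM curves it is an equality.

\begin{stm}{Lemma 3.7.1}
Let $n\ge3$, and let $C\subset\PP^n$ be a smooth non-degenerate ACM curve with $d$ large and $g\ge d^{8/5}$. Its general hyperplane section $\Gamma$ lies on an integral curve $Y$ of degree $s\le5d^2/g$. The ideals of $\Gamma$ and $Y$ agree in degrees up to $2s$. If $\pi=p_a(Y)$, then
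\[
g=\frac{(d+\pi-1)^2}{2s}-\frac d2+O(s^3). \tag{3.7.1}
\]
\end{stm}

\begin{pf}
The set $\Gamma$ is in uniform position [H], and it has the same $h$-vector as $C$. Let $\sigma=\deg h_C$, so that $\sigma\ge g/d\ge d^{3/5}$. Some $i\in[\sigma/4,\sigma/2]$ has $h_i\le5d/\sigma<i$. By Macaulay's theorem the $h$-vector is non-increasing from there on. As $h_i<\sigma/2$, it cannot decrease strictly all the way to degree $\sigma$.

Let $m\le\sigma$ be the last index with $h_{m-1}=h_m=:s$. Then $m>\sigma/4$ and $s\le5d/\sigma=o(m)$. The theorem above gives $Y$, and the two ideals agree in degrees less than $m$.

The curve $Y$ is $s$-regular [GLP], and $0\le\pi\le s^2/2$. So the Hilbert function of $\Gamma$ is $H(j)=sj+1-\pi$ for $s\le j\le m$, and it is $O(s^2)$ for $j<s$. After degree $m$ the $h$-vector decreases strictly to zero. Hence $d-H(j)=O(s^2)$ for $j\ge m$, and $H(j)=d$ for $j\ge m+s$. In particular $d=sm+O(s^2)$. Substituting in $g=\sum_{j\ge1}(d-H(j))$ gives (3.7.1).
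\end{pf}

This is enough for $n\ge5$. In $\PP^4$ we show that the large values of $\pi$ are sparse.

\begin{stm}{Lemma 3.7.2}
If $n=4$, then $Y$ is a hyperplane section of a normal, projectively normal surface $S\supset C$.
\end{stm}

\begin{pf}
Let $R$ be the coordinate ring of $\PP^4$, and $x$ the equation of the hyperplane. Let $J$ be generated by the forms of degree at most $s$ in $I_C$. As $C$ is ACM, $I_C/xI_C=I_\Gamma$. So $J$ agrees with $I_C$ in degrees up to $2s$, and the surjection $J/xJ\to I_Y$ is bijective in these degrees. The relations of $I_Y$ have degree at most $s+1$, so it is an isomorphism. Hence $x$ is regular on $R/J$, and $R/J$ is a domain of depth at least two. Thus $J$ is the $s$-regular ideal of an integral surface $S$ with $H^1_*(\cI_S)=0$. It remains to prove that $S$ is normal.

Some $2\times2$ minor of the Jacobian matrix of $J$ is not in $J$. Its degree is less than $2s$, so it is not in $I_C$. Thus $C\not\subset\operatorname{Sing}S$, and $C$ lifts to the normalization $\tilde S$. Since $2s^2<d$, the restriction $H^0(\cO_{\tilde S}(2s))\to H^0(\cO_C(2s))=(R/J)_{2s}$ is injective. Also $H^1(\cO_S(2s))=0$. So the sheaf $\mathcal Q=\cO_{\tilde S}/\cO_S$ satisfies
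\[
H^0(\mathcal Q(2s))=0 . \tag{3.7.2}
\]
In particular $\mathcal Q$ has no non-zero subsheaf of finite length, so $S$ is locally Cohen--Macaulay.

Suppose that $S$ is singular along an integral curve $\Sigma$. The local ring of $S$ along $\Sigma$ is not a discrete valuation ring, so $\cHom(\cI_\Sigma,\cO_S)\subset\cO_{\tilde S}$. Therefore, using duality,
\[
\mathcal Q\supset\cExt^1_S(\cO_\Sigma,\cO_S)=\cHom(\omega_S,\omega_\Sigma).
\]
Choose a surjection $\cO^k\to\cI_S(s)$. Its kernel $\mathcal G$ is a vector bundle with $c_1=-s$, and $\omega_S(5-s)$ is the cokernel of $\cO^k\to\mathcal G^*$. On the normalization $\Sigma'$ of $\Sigma$, let $\mathcal K$ be the kernel of the pulled-back map $\mathcal G\to\cO^k$. It is the dual of the pull-back of $\omega_S(5-s)$, so it is non-zero. The image of $\mathcal G$ has degree at most zero, so $\deg\mathcal K\ge-s\deg\Sigma$. By Riemann--Roch, $\mathcal K(s+5)\otimes\omega_{\Sigma'}$ has a non-zero section. This gives a non-zero map $\omega_S\to\omega_\Sigma(2s)$, which contradicts (3.7.2).
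\end{pf}

The surface $S$ need not be ACM, so Theorem 1.1 does not apply to $Y$. For a smooth surface of degree $s$ lying on a hypersurface of least degree $a$, Ellingsrud and Peskine [EP] used the partial derivatives of the equation to confine the sectional genus to an interval of length $O(sa)$. We use the same derivatives, together with projective normality, to get a length independent of $s$.

\begin{stm}{Proposition 3.7.3}
Let $S\subset\PP^4$ be a non-degenerate, normal, projectively normal surface of degree $s$. Let $a$ be the least degree of a hypersurface containing $S$, and suppose that $a^2\le s$. Then the sectional genus of $S$ lies in an interval of length $O(a^5)$ that depends only on $s$ and $a$.
\end{stm}

\begin{pf}
Let $X=\{f=0\}\supset S$ have degree $a$. It is integral, and $S\not\subset\operatorname{Sing}X$.

\smallskip
{\it Step 1: $X$ is normal.} For a prime divisor $P\subset X$ we have $\cHom(\cI_P,\cO_X)/\cO_X=\omega_P(5-a)$. A finite projection $P\to\PP^2$ and the trace map show that $H^0(\omega_P(3))\ne0$. As $H^1_*(\cO_X)=0$, there is a section $\psi_P$ of $\cHom(\cI_P,\cO_X)(a-2)$ which is not a form.

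If $X$ is singular along $P$, then $\psi_P$ is regular on the normalization of $X$, to which $S$ lifts. By projective normality we can subtract a form from $\psi_P$ so that it vanishes on $S$. Then $s\le a(a-2)$, a contradiction. So $X$ is normal. Each $\psi_P$ therefore has a simple pole along $P$ and no other pole.

\smallskip
{\it Step 2: the invariant $\Delta$.} Put $b=\lfloor s/a\rfloor$ and $N=(I_S/(f))(b)$. This module has depth at least three. Its sheaf $\cN$ is a maximal Cohen--Macaulay sheaf of rank one on $X$. Off the finite set $\operatorname{Sing}S$ it is locally generated by two elements.

A general plane meets $X$ in a smooth curve $E$. The line bundle $\cN_E$ has degree $ab-s\in(-a,0]$, so $H^1(\cN_E^{\pm1}(j))=0$ for $j\ge a-2$. The Hilbert series of $H^0_*(\cN_E)$ is $h_E/(1-z)^2$, where $h_E$ is a polynomial of degree less than $a$, with non-negative coefficients of sum $a$. The moments of $h_E$ depend only on $s$ and $a$.

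The restriction $\bar N$ of $N$ to the plane has positive depth, so $\bar N\subset H^0_*(\cN_E)$. Let $\Delta_j$ be its codimension in degree $j$, and put $\Delta=\sum\Delta_j$. The Hilbert series of $N$ is $h_N/(1-z)^4$, with
\[
h_N=h_E-(1-z)^2\sum\Delta_jz^j. \tag{3.7.3}
\]
The $h$-polynomial of $S$ satisfies $(1-z)h_S=[a]-z^bh_N$. So the sectional genus is a function of $(s,a)$ plus $O(a^3+\Delta)$. We must show that $\Delta=O(a^5)$.

\smallskip
{\it Step 3: a lower bound for $\Delta$.} Let $\rho\ge0$ be the least integer such that $N_\rho$ generates $\cN(\rho)$ in codimension one. Then $\bar N_\rho$ generates $\cN_E(\rho)$. The base-point-free pencil trick gives $\Delta_j=0$ for $j\ge2\rho+a-2$. So $\bar N$ and $N$ are $\rho'$-regular, where $\rho'=2\rho+a$.

There is a prime divisor $P$ along which all elements of $N$ of degree less than $\rho$ vanish. If an element of $N_j$ has order $i$ along $P$, then its product with $\psi_P^i$ lies in $N_{j+i(a-2)}$ and has order zero. Hence $i\ge(\rho-j)/a$.

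Suppose that $\rho\ge8a$ and $\rho/2\le j\le3\rho/4$. All elements of $\bar N_j$ vanish to order at least $\lceil\rho/4a\rceil$ at a point of $E\cap P$. These conditions on $H^0(\cN_E(j))$ are independent, since $\deg\cN_E(j)-\lceil\rho/4a\rceil>a(a-3)$. So $\Delta_j\ge\rho/4a$. In all cases, therefore,
\[
\rho^2=O(a\Delta+a^2). \tag{3.7.4}
\]

{\it Step 4: an upper bound for $\Delta$.} The products $h_N(z)h_N(1/z)$ and $[a](z)[a](1/z)$ are symmetric in $z$ and $1/z$, and both equal $a^2$ at $z=1$. By (3.7.3), their difference is $-\mu(1-z)^2$ modulo $(1-z)^3$, where
\[
\mu=2a\Delta+O(a^4).
\]
So, in the Grothendieck group of $\PP^4$, the class of $R\cHom(\cN,\cN)$ exceeds that of $R\cHom(\cO_X,\cO_X)$ by $\mu$ points. Since $\cHom(\cN,\cN)=\cO_X$, this says that $\mu=\chi(\cO_X(a))-\chi(\mathcal E)$, where
\[
\mathcal E=\cExt^1_{\PP^4}(\cN,\cN)=\cN\otimes\cN'(a),\qquad\cN'=\cHom(\cN,\cO_X).
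\]
Put $\cT=\cExt^1_X(\cN,\cN)$. The change-of-rings sequence $0\to\cT\to\mathcal E\to\cO_X(a)$ shows that $\cT$ is the torsion of $\mathcal E$. Hence $\mathcal E/\cT=\cJ(a)$, where $\cJ$ is the image of $\cN\otimes\cN'\to\cO_X$. We obtain
\[
\mu=\chi\big((\cO_X/\cJ)(a)\big)-\chi(\cT). \tag{3.7.5}
\]

Locally $\cN$ comes from a matrix factorization of $f$. Differentiating it shows that multiplication by a partial derivative of $f$ on $\cN$ factors through a free $\cO_X$-module. So the partial derivatives lie in $\cJ$ and annihilate $\cT$. As $X$ is normal, two general combinations $f_1,f_2$ of them cut out on $X$ a complete intersection curve $Z$, with $\omega_Z=\cO_Z(3a-7)$.

The restrictions $\cN_Z$ and $\cN'_Z$ are Cohen--Macaulay and dual to each other. The Koszul complex and the regularity of $N$ give
\[
M:=h^0(\cN_Z(\rho'+2a))=\chi(\cN_Z(\rho'+2a))=O(a^3(\rho+a)).
\]
Choose two sections of $\cN(\rho')$ that generate it at the generic points of $Z$. They give a map $\cN'_Z(-\rho')^2\to\cJ\cO_Z$ with cokernel of finite length. By Serre duality,
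\[
\chi\big((\cO_X/\cJ)(a)\big)\le\chi(\cO_Z(a))+2h^1(\cN'_Z(a-\rho'))\le O(a^4)+2M .
\]
Since $f_1\cT=0$, there is an exact sequence
\[
0\to\cO_X/f_1\cO_X\to\cHom(\cN,\cN/f_1\cN)\to\cT(1-a)\to0 .
\]
Multiplication by $f_2$ is injective on the first two terms and zero on the third. The snake lemma gives an exact sequence $0\to\cT(2-2a)\to\cO_Z\to\cHom(\cN,\cN_Z)$. Our two sections embed the last sheaf in $\cN_Z(\rho')^2$. Hence
\[
-\chi(\cT)\le2M-\chi(\cO_Z(2a-2))=2M+O(a^4).
\]
Now (3.7.5) gives $\Delta=O(a^2(\rho+a))$. With (3.7.4) we get $\rho=O(a^3)$, and so $\Delta=O(a^5)$.
\end{pf}

\begin{pf}[Proof of Theorem D]
We may assume that $d$ is large. A genus $g\ge y$ satisfies (3.7.1) for some $s\le5d^2/y$, and then $g=d^2/2s+O(ds)$. Summing over $s$ gives $O(d^5/y^2)$ values.

Let $n=4$ and $y\ge d^{31/19}$, so that $s=O(d^{7/19})$. Fix $s$ and put $A=\lfloor s^{2/7}\rfloor$. Let $S$ be the surface of Lemma 3.7.2, and $a$ the least degree of a hypersurface containing it. If $a\le A$, Proposition 3.7.3 applies. If $a>A$, the general hyperplane section of $S$ is a smooth curve lying on no surface of degree less than $A$. Halphen's bound [GP1] then gives $\pi\le1+\frac s2(A+\frac sA-4)$.

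So $\pi$ lies in at most $A+1$ intervals, of total length $O(A^6+s^2/A)=O(s^{12/7})$. By (3.7.1), this value of $s$ accounts for $O(ds^{5/7}+s^{23/7})=O(ds^{5/7})$ genera. The sum over $s\le5d^2/y$ is $O(d^{31/7}/y^{12/7})$.
\end{pf}

\subsection{Conclusion}

Apply Theorem A with the constant $\Lambda$ of Theorem B. For $n=4$ the upper exponent in Theorem B is $21/13$. So $D^4_1$ contains finitely many gaps, all of positive genus, and decreasing $\varepsilon_4$ removes them. This proves a).

For $n\ge5$ the upper exponent in Theorem B exceeds $3/2$. So the ranges of Theorems B and C overlap for large $d$. This proves the first assertion of b). The second follows, because the degrees satisfying the second inequality of (2.3) have upper density $O(\epsilon)$.

Part c) is Theorem D with $y=\Lambda d^{\gamma'_n}$. \hfill q.e.d.

\section{Comments and further developments}

1) For $n=3$ the curve $Y$ of Lemma 3.7.1 is a plane curve, so $s$ determines $\pi$. By (3.7.1), only $O(d^{8/5})$ genera occur in degree $d$. Since
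\[
\tfrac85<\tfrac{21}{13}<\tfrac{31}{19}<\tfrac53,
\]
the number of genera has three different orders of growth, for $n=3$, for $n=4$ and for $n\ge5$.

2) We have not determined the exact exponent for $n=4$. If the length $O(a^5)$ in Proposition 3.7.3 could be replaced by $O(a^3)$, the proof of Theorem D would give $21/13$. This better length does hold for ACM surfaces, for which $\Delta=0$.

3) For $n\ge5$ we do not know whether infinitely many of the exceptional pairs (2.3) are gaps. Proposition 3.4.3 deals with them in $\PP^4$, and we have no analogue of it in higher codimension. We have not made the constants $\varepsilon_n$ explicit.

4) In [Ha2, Remark 3.2] Hartshorne also expects the ACM curves of least genus in $\PP^4$ to form an irreducible family. We have proved that they include smooth curves in every degree; we make no claim about irreducibility.

\end{document}
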